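\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bu}{\mathbf{u}}

\title{A short proof of asymptotic stability for a Korteweg--de Vries equation at the critical length $2\pi\sqrt{7/3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Korteweg--de Vries equation on $[0,2\pi\sqrt{7/3}]$, with homogeneous Dirichlet conditions at both ends and a homogeneous Neumann condition at the right end. The linearized equation has undamped periodic solutions. Tang, Chu, Shang and Coron showed that the origin is nevertheless locally asymptotically stable: small solutions approach a two-dimensional $C^3$ center manifold exponentially fast, and those on the manifold decay like $t^{-1/2}$. We give a short self-contained proof of their theorem, including the construction of the manifold. The proof needs no second order approximation of the solution, no normal form and no numerical computation. The decay comes from testing the equation against a second harmonic, and from the sign of one series of rational numbers.
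\end{abstract}

\section{Introduction}

The Korteweg--de Vries (KdV) equation
\[
y_t+y_x+yy_x+y_{xxx}=0
\]
goes back to the work of Boussinesq \cite{B} and of Korteweg and de Vries \cite{KV} on long waves in shallow water. On a bounded interval $(0,L)$, its behavior depends on the arithmetic of $L$. Rosier \cite{R} took homogeneous Dirichlet conditions and used $y_x(t,L)$ as a control. He found that the linearized system fails to be controllable exactly when $L$ belongs to
\[
\mathcal N:=\Big\{2\pi\sqrt{(j^2+jl+l^2)/3};\ j,l\in\mathbb N^*\Big\}.
\]
At these critical lengths the nonlinear term restores local controllability, at least in large time. This was shown with power series expansions by Coron and Cr\'epeau \cite{CC}, Cerpa \cite{C}, and Cerpa and Cr\'epeau \cite{CeC}.

Without control, the problem reads
\begin{equation}\label{kdv}
\left\{
\begin{array}{ll}
y_t+y_x+y_{xxx}+yy_x=0, & t>0,\ x\in(0,L),\\
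y(t,0)=y(t,L)=y_x(t,L)=0, & t>0,\\
y(0,x)=y_0(x), & x\in(0,L).
\end{array}
\right.
\end{equation}
Let $H:=L^2(0,L;\R)$, with norm $\|\cdot\|$ and distance $d$. Solutions satisfy $\frac{d}{dt}\|y(t)\|^2=-y_x(t,0)^2$, so the origin is stable in $H$. It is called locally asymptotically stable if, in addition, all solutions with small enough data tend to $0$. For $L\notin\mathcal N$ this follows from the exponential decay of the linearized equation \cite{MVZ}. For $L\in\mathcal N$ the linearized equation has a finite dimensional space $M$ of undamped states, and the nonlinear term decides.

From now on $L=2\pi\sqrt{7/3}$. We set
\begin{equation}\label{phi}
e_k(x):=e^{ikx/\sqrt{21}},\qquad \varphi:=e_{-5}-3e_1+2e_4,\qquad
M:=\operatorname{span}_\R\{\operatorname{Re}\varphi,\operatorname{Im}\varphi\}.
\end{equation}
Our purpose is to give a simple proof of the following result of Tang, Chu, Shang and Coron \cite[Theorem 1.1]{TCSC}. Solutions are understood as in Definition~\ref{defsol}.

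\begin{thm}\label{main}
There are constants $\delta,K,\omega,C>0$ and a map $g\in C^3(M;M^\perp)$, with $g(0)=0$ and $g'(0)=0$, whose graph $G:=\{m+g(m);\ m\in M\}$ has the following properties. For every solution $y$ of \eqref{kdv} with $\|y_0\|<\delta$ and every $t\ge0$:
\begin{enumerate}
\item (Attractivity.) $d(y(t),G)\le Ke^{-\omega t}d(y_0,G)$.
\item (Invariance.) If $y_0\in G$, then $y(t)\in G$.
\item (Decay.) One has
\begin{equation}\label{decay}
\|y(t)\|\le\frac{C\|y_0\|}{\sqrt{1+t\|y_0\|^2}}.
\end{equation}
\end{enumerate}
In particular, the origin is locally asymptotically stable in $H$.
\end{thm}

\begin{rem}
In \cite{TCSC}, estimate \eqref{decay} is stated for $y_0\in G$. Our argument treats all small data at once. In this generality \eqref{decay} also follows from Nguyen's work \cite{N}, so it is the proof that is new here, and not the statement.
\end{rem}

Two approaches were available. In \cite{TCSC} the existence of $G$ is carried over from Chu, Coron and Shang \cite{CCS}, who treated the case $\dim M=1$ with the invariant manifold theory of Minh and Wu \cite{MW}. The quadratic part of $g$ is then found by solving boundary value problems of orders three and six, and a normal form coefficient, or alternatively a resultant, is evaluated numerically. Nguyen \cite{N} obtains the decay for many critical lengths without constructing $G$. He builds a second order approximate solution and studies its boundary trace by means of quasi-periodic functions. This requires an exponential sum over the roots of a cubic to be nonzero, which he checks by computer. For invariant manifolds at nearly critical lengths, see Niu and Xiang \cite{NX}.

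Our proof rests on three observations.
\begin{itemize}
\item The linear flow composed with $\partial_x$ maps $L^1$ to $L^2$ with the integrable norm $O(t^{-3/4})$. Since $u\mapsto u^2$ is smooth from $L^2$ to $L^1$, the manifold can be built by contraction arguments in $H$ alone.
\item The undamped solutions oscillate with one frequency $q$. Testing \eqref{kdv} against a function $\psi$ of frequency $2q$ bounds $y_x(\cdot,0)$ from below, provided that $\int_0^L\varphi^2\,\overline{\psi'}\,dx\ne0$. For this we only need to know that $g$ is Lipschitz and $g(m)=O(\|m\|^2)$.
\item The Fourier coefficients of $\psi$ are a rational function of the index. The last integral is therefore nonzero as soon as a certain series is nonzero, and that series is visibly positive.
\end{itemize}
Several ingredients are borrowed. The boundary dissipation is already used in the second method of \cite{TCSC}, and the plan of proving a quartic loss of energy over a fixed time is that of \cite{N}. Testing the quadratic term against solutions of the linear equation is familiar from \cite{CC,C}, and the cut-off is the one in \cite{CCS}. Other sources are indicated where they are used. We assume only textbook facts on semigroups, Sobolev spaces and calculus in Banach spaces.

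Section~\ref{sec2} contains the linear estimates and the identities satisfied by solutions. In Section~\ref{sec3} we construct $G$ and prove Theorem~\ref{main}. Section~\ref{sec4} concludes, and the Appendix contains the Fourier series argument.

\section{Preliminaries}\label{sec2}

For complex-valued functions we write $\langle u,v\rangle:=\int_0^Lu\bar v\,dx$. The orthogonal projections of $H$ onto $M$ and $M^\perp$ are $P$ and $Q$. The positive constants $c$ and $C$ may change from line to line.

\subsection{Properties of the linearized equation}

Let
\[
\A u:=-u'-u''',\qquad D(\A):=\{u\in H^3(0,L);\ u(0)=u(L)=u'(L)=0\}.
\]
The adjoint $\A^*$ is the conjugate of $\A$ by the reflection $x\mapsto L-x$, and $2\operatorname{Re}\langle\A u,u\rangle=-|u'(0)|^2$. By the Lumer--Phillips theorem, $\A$ generates a contraction semigroup $S(t)$ on $H$ \cite[Proposition 3.1]{R}. For a real classical solution of $v_t=\A v+f$, integration by parts gives Kato's smoothing identity, as in \cite{R}:
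\begin{equation}\label{kato}
\frac{d}{dt}\int_0^L(1+x)v^2dx+3\|v_x\|^2+v_x(t,0)^2=\|v\|^2+2\langle f,(1+x)v\rangle.
\end{equation}

We shall use solutions of the problem
\begin{equation}\label{ode}
\theta'''+\theta'=i\mu\theta,\qquad\theta(0)=\theta(L)=0,
\end{equation}
where $\mu\in\R$. Multiplying by $e^{-i\xi x}$, with $\xi\in\mathbb C$, and integrating by parts, we get
\begin{equation}\label{fourier}
i(\xi^3-\xi+\mu)\int_0^L\theta e^{-i\xi x}dx=\Big[(\theta''+i\xi\theta')e^{-i\xi x}\Big]_0^L.
\end{equation}

Write $\varphi=\sum_{j\in J}a_je_j$ with $J:=\{-5,1,4\}$. Note that $e_k(L)=e^{2\pi ik/3}$ and that
\begin{equation}\label{arith}
j^3-21j+20=0\ \text{ and }\ j\equiv1\ (\mathrm{mod}\ 3)\ \text{ for }j\in J,\qquad\sum a_j=\sum ja_j=0.
\end{equation}
Hence $\varphi$ solves \eqref{ode} with $\mu=q:=20/21^{3/2}$, and $\varphi'(0)=\varphi'(L)=0$. Thus $S(t)\varphi=e^{-iqt}\varphi$ and $S(t)^*\varphi=e^{iqt}\varphi$, so that $S(t)$ commutes with $P$ and $Q$.

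The first lemma is a case of \cite[Lemma 3.5]{R}.

\begin{lem}\label{eigen}
An eigenfunction of $\A$ with eigenvalue in $i\R$ is a multiple of $\varphi$ or of $\bar\varphi$.
\end{lem}

\begin{proof}
Let $\A\theta=-i\mu\theta$ with $\mu\in\R$ and $\theta\neq0$. Then $|\theta'(0)|^2=-2\operatorname{Re}\langle\A\theta,\theta\rangle=0$. Also $\theta$ is determined by $\mu$ and $\theta''(L)$, so $\theta''(L)\ne0$. By \eqref{fourier}, $e^{-i\xi L}=\theta''(0)/\theta''(L)$ for each of the three roots of $\xi^3-\xi+\mu$. The roots add up to $0$, so this common value is a cube root of unity, and the three numbers $\sqrt{21}\,\xi$ are integers. Their sum is $0$ and the sum of their squares is $42$. They are therefore $\pm(-5,1,4)$, and $\mu=\pm q$.
\end{proof}

The next lemma is a variant of the smoothing estimates in \cite[Section 2]{CCS}. We prove it with Nash's differential inequality argument \cite{Na}.

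\begin{lem}\label{smooth}
For $t>0$ and $u\in H$, one has $\|S(t)u\|_{H^3}\le Ce^{t/2}t^{-3/2}\|u\|$. Moreover, the operator norm $\|S(t)Q\|$ tends to $0$ as $t\to\infty$.
\end{lem}

\begin{proof}
By density and homogeneity, we may take $u\in D(\A^2)$ with $\|u\|=1$. Put $w:=S(t)u$ and $v:=\A w$. By Lemma~\ref{eigen}, $\A$ is injective. By the Fredholm alternative it is invertible, so $\|w\|_{H^3}\le C\|v\|$. Since $w_{xxxx}=-v_x-w_{xx}$ and $v\in H_0^1$, we get $\|w\|_{H^4}\le C\|v_x\|$. By interpolation,
\[
\|v\|\le C\|w\|_{H^3}\le C\|w\|^{1/4}\|w\|_{H^4}^{3/4}\le C\|v_x\|^{3/4}.
\]
By \eqref{kato} with $f=0$, the function $n(t):=e^{-t}\int_0^L(1+x)v^2dx$ therefore satisfies
\[
\dot n\le-3e^{-t}\|v_x\|^2\le-c\,n^{4/3}.
\]
Hence $n(t)\le Ct^{-3}$, which is the first claim.

In particular $S(1)$ is compact. Suppose that its spectral radius on the complexification of $M^\perp$ is $1$. Then it has there an eigenvalue of modulus $1$. The eigenspace is finite dimensional and invariant under the semigroup, so it contains an eigenfunction of $\A$ with eigenvalue in $i\R$. This contradicts Lemma~\ref{eigen}. The spectral radius is thus less than $1$, and the second claim follows.
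\end{proof}

By reflection, the smoothing estimate also holds for $S(t)^*$. In view of the Gagliardo--Nirenberg inequality $\|u'\|_{L^\infty}\le C\|u\|^{1/2}\|u\|_{H^3}^{1/2}$, the formula
\[
\langle B(t)f,u\rangle:=\frac12\int_0^Lf\,\big(S(t)^*u\big)'dx,\qquad u\in H,\ t>0,
\]
defines operators $B(t):L^1(0,L)\to H$ such that
\begin{equation}\label{B}
\|B(t)f\|\le Ce^{t/4}t^{-3/4}\|f\|_{L^1},\qquad B(t+s)=S(s)B(t).
\end{equation}
In particular $B$ is strongly continuous on $(0,\infty)$. Since $S(t)^*u$ vanishes at $0$ and $L$, we have $B(t)(v^2)=-S(t)(vv')$ for $v\in H^1(0,L)$.

\subsection{Properties of the nonlinear equation}

We use the same notion of solution as \cite{TCSC}.

\begin{defn}\label{defsol}
A function $y\in C([0,\infty);H)\cap L^2_{\rm loc}([0,\infty);H^1(0,L))$ is a solution of \eqref{kdv} if
\[
\langle y(\tau),\phi(\tau)\rangle-\langle y_0,\phi(0)\rangle
=\int_0^\tau\big(\langle y,\phi_t+\phi_x+\phi_{xxx}\rangle-\langle yy_x,\phi\rangle\big)dt
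\]
whenever $\tau\ge0$ and $\phi\in C^3([0,\tau]\times[0,L])$ satisfies $\phi(t,0)=\phi(t,L)=\phi_x(t,0)=0$.
\end{defn}

For small $\|y_0\|$ there is exactly one solution, by \cite[Propositions 14 and 15]{CC} and \eqref{energy} below. The proofs do not use this fact.

\begin{prop}\label{identities}
Let $y$ be a solution of \eqref{kdv} and let $\tau>0$. Then $y$ has a trace $y_x(\cdot,0)\in L^2(0,\tau)$ and, for every solution $\theta$ of \eqref{ode},
\begin{gather}
y(\tau)=S(\tau)y_0+\int_0^\tau B(\tau-t)\big(y(t)^2\big)dt,\label{duhamel}\\
\|y(\tau)\|^2+\int_0^\tau y_x(t,0)^2dt=\|y_0\|^2,\label{energy}\\
\big\langle e^{i\mu\tau}y(\tau)-y_0,\theta\big\rangle
=\int_0^\tau e^{i\mu t}\Big(\frac12\langle y^2,\theta'\rangle-\overline{\theta'(0)}\,y_x(t,0)\Big)dt.\label{mult}
\end{gather}
\end{prop}

\begin{proof}
The function $f:=-yy_x$ belongs to $L^1(0,\tau;H)$. Take $\phi(t)=S(\tau-t)^*u$ in Definition~\ref{defsol}, with $u$ in the dense set $\bigcap_kD((\A^*)^k)$. This gives $y(\tau)=S(\tau)y_0+\int_0^\tau S(\tau-t)f(t)dt$, which is \eqref{duhamel}.

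Approximate $(y_0,f)$ in $H\times L^1(0,\tau;H)$ by pairs $(y_0^n,f^n)\in D(\A)\times C^1([0,\tau];H)$. The classical solutions of $y^n_t=\A y^n+f^n$, $y^n(0)=y^n_0$, converge to $y$ in $C([0,\tau];H)$. By \eqref{kato} applied to differences, they also converge in $L^2(0,\tau;H^1_0)$, and $y^n_x(\cdot,0)$ has a limit in $L^2(0,\tau)$, which defines the trace. Integration by parts gives
\begin{align*}
\tfrac{d}{dt}\|y^n\|^2&=-y^n_x(t,0)^2+2\langle f^n,y^n\rangle,\\
\tfrac{d}{dt}\langle y^n,\theta\rangle&=-i\mu\langle y^n,\theta\rangle-\overline{\theta'(0)}\,y^n_x(t,0)+\langle f^n,\theta\rangle.
\end{align*}
Multiply the second line by $e^{i\mu t}$, integrate both lines, and let $n\to\infty$. Since $\langle f,y\rangle=0$ and $\langle f,\theta\rangle=\frac12\langle y^2,\theta'\rangle$ for almost every $t$, we obtain \eqref{energy} and \eqref{mult}.
\end{proof}

These three identities are all that we shall use about $y$. They pass to the time translates of $y$.

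\section{The center manifold and the dynamics near it}\label{sec3}

Let $\gamma:=1/100$. By Lemma~\ref{smooth}, we can fix a positive integer multiple $T$ of $2\pi/q$ such that
\begin{equation}\label{T}
S(T)=P+S(T)Q,\qquad\|S(T)Q\|\le\gamma/2.
\end{equation}
Both the construction of $G$ and the proof of the decay proceed by time steps of length $T$.

\subsection{Construction of the center manifold}

We follow the Lyapunov--Perron method in discrete time. Smoothness is obtained from uniform bounds on the Picard iterates, a classical device (see \cite{La,H}).

\begin{prop}\label{manifold}
There are $\rho\in(0,1]$ and a $1$-Lipschitz map $g\in C^3(M;M^\perp)$, with $g(0)=0$ and $g'(0)=0$, such that items 1 and 2 of Theorem~\ref{main} hold whenever $\|y_0\|\le\rho$. For these solutions, the function $h(u):=\|Qu-g(Pu)\|$ satisfies
\begin{equation}\label{half}
h(y(T))\le\tfrac12h(y_0).
\end{equation}
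\end{prop}

\begin{proof}
\emph{Step 1: cut-off.} Call a map \emph{regular} if it is $C^\infty$ and each of its derivatives of positive order is bounded. Take $\chi\in C_c^\infty(\R)$ equal to $1$ on $[0,1]$, and define $F_\rho:H\to L^1(0,L)$ by
\[
F_\rho(u):=\chi(\|u\|^2/\rho^2)\,u^2.
\]
This map is regular, because $u\mapsto u^2$ and $u\mapsto\|u\|^2$ are continuous quadratic maps and $F_\rho$ has bounded support. Since $F_\rho(u)=\rho^2F_1(u/\rho)$, we have $\|F_\rho'\|\le C\rho$. By \eqref{B},
\[
W(v)(t):=\int_0^tB(t-s)F_\rho(v(s))\,ds
\]
defines a regular map of $C([0,T];H)$ into itself, with $W(0)=0$, $W'(0)=0$ and $\|W'\|\le C\rho$. Fix $\rho\le1$ so that $\|W'\|\le\gamma/4$. Then $I-W$ has a $2$-Lipschitz inverse $\Psi$. It is regular, by the inverse function theorem and the formula $\Psi'=(I-W'\circ\Psi)^{-1}$.

So, for every $u\in H$, the equation $v=S(\cdot)u+W(v)$ has a unique continuous solution on $[0,T]$. By the second relation in \eqref{B}, solutions can be translated in time and concatenated. They define a semiflow $\Phi_t(u):=v(t)$, $t\ge0$, which fixes $0$ and is $2$-Lipschitz for $t\le T$. By \eqref{T},
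\begin{equation}\label{R}
\Phi_T=P+R,\qquad R\text{ regular},\quad R(0)=0,\quad R'(0)=S(T)Q,\quad\|R'\|\le\gamma.
\end{equation}
By \eqref{duhamel} and \eqref{energy}, a solution of \eqref{kdv} with $\|y_0\|\le\rho$ satisfies $y(t)=\Phi_t(y_0)$ for all $t\geq0$.

\emph{Step 2: an invariant graph.} For a sequence $\bu=(u_n)_{n\ge0}$, put $|\bu|_k:=\sup_n2^{-kn}\|u_n\|$. Call $\bu$ a \emph{past} of $u_0$ if $|\bu|_1<\infty$ and $\Phi_T(u_{n+1})=u_n$ for all $n$. Let $G$ be the set of points of $H$ that have a past. If $(u_n)$ is a past of $u_0$, then $(\Phi_t(u_n))$ is a past of $\Phi_t(u_0)$. Hence $\Phi_t(G)\subset G$ for all $t\ge0$, which gives item 2.

Apply $P$ and $Q$ to the relations $\Phi_T(u_{n+1})=u_n$. We see that the pasts with $Pu_0=m$ are exactly the fixed points, in the Banach space $\{|\bu|_1<\infty\}$, of the map
\begin{align*}
(\mathcal T_m\bu)_0&:=m+QR(u_1),\\
(\mathcal T_m\bu)_n&:=Pu_{n-1}-PR(u_n)+QR(u_{n+1}),\qquad n\ge1.
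\end{align*}
Observe that
\begin{equation}\label{gap}
2^{-k}+\gamma+2^k\gamma\le3/4\qquad\text{for }1\le k\le4.
\end{equation}
The case $k=1$ shows that $\mathcal T_m$ is a contraction of ratio $3/4$. Its fixed point $\bu(m)$ is $4$-Lipschitz in $m$, and $\bu(0)=0$. Thus $G$ is the graph of $g(m):=Qu_0(m)=QR(u_1(m))$. This map vanishes at $0$, and its Lipschitz constant is at most $8\gamma\le1$.

\emph{Step 3: smoothness.} The terms of the iterates $\bu^\nu(m):=\mathcal T_m^\nu(0)$ are $C^\infty$ in $m$. We show by induction on $k\in\{1,\dots,4\}$ that $b_{k,\nu}:=\sup_m|D^k\bu^\nu(m)|_k$ is bounded in $\nu$, where derivatives are taken term by term. By the chain rule, $D^k[R(u^\nu_n)]$ is the sum of $R'(u^\nu_n)D^ku^\nu_n$ and of finitely many terms
\[
R^{(l)}(u_n^\nu)\big[D^{k_1}u^\nu_n,\dots,D^{k_l}u^\nu_n\big],\qquad l\ge2,\quad k_i\geq1,\quad k_1+\dots+k_l=k.
\]
By the induction hypothesis these terms are $O(2^{kn})$, uniformly in $m$ and $\nu$. So \eqref{gap} gives $b_{k,\nu+1}\le\frac34b_{k,\nu}+C_k$. Since $b_{k,0}=0$, we get $b_{k,\nu}\le4C_k$.

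On each ball of $M$, the maps $Qu_0^\nu$ are therefore bounded in $C^4$ and converge uniformly to $g$. By the interpolation inequality $\|f\|_{C^3}\le C\|f\|_{C^0}^{1/4}\|f\|_{C^4}^{3/4}$, they form a Cauchy sequence in $C^3$. Hence $g\in C^3(M;M^\perp)$. The invariance of $G$ under $\Phi_T$ reads
\[
g\big(m+PR(m+g(m))\big)=QR(m+g(m)).
\]
Differentiating at $0$ gives $g'(0)=S(T)Qg'(0)$, so $g'(0)=0$ by \eqref{T}.

\emph{Step 4: attractivity.} Let $u\in H$ and $\tilde u:=Pu+g(Pu)\in G$, so that $h(u)=\|u-\tilde u\|$. The function $h$ is $2$-Lipschitz and vanishes on $G$. Hence $d(u,G)\le h(u)\le2d(u,G)$. Since $\Phi_T(\tilde u)\in G$ and $P\tilde u=Pu$,
\[
h(\Phi_T(u))\le2\|\Phi_T(u)-\Phi_T(\tilde u)\|=2\|R(u)-R(\tilde u)\|\le2\gamma h(u)\le\tfrac12h(u).
\]
This proves \eqref{half}. For $t=nT+s$ with $0\le s<T$, the map $\Phi_s$ is $2$-Lipschitz and sends $G$ into $G$. Therefore
\[
d(\Phi_t(u),G)\le2d(\Phi_{nT}(u),G)\le2^{1-n}h(u)\le8\cdot2^{-t/T}d(u,G),
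\]
which gives item 1.
\end{proof}

\subsection{Dynamics near the center manifold}

The solutions of $\psi'''+\psi'=2iq\psi$ form a complex vector space of dimension three. We can therefore fix $\psi\ne0$ with
\begin{equation}\label{psi}
\psi'''+\psi'=2iq\psi,\qquad\psi(0)=\psi(L)=0.
\end{equation}
The one property of $\psi$ that we need is proved in the Appendix.

\begin{lem}\label{key}
One has $\langle\varphi^2,\psi'\rangle\ne0$.
\end{lem}

It yields a nonlinear observability inequality.

\begin{prop}\label{obs}
There are $\delta\in(0,\rho]$ and $C>0$ such that every solution of \eqref{kdv} with $\|y_0\|<\delta$ satisfies
\[
\|y_0\|^2\le C\big(\|y_x(\cdot,0)\|_{L^2(0,T)}+h(y_0)\big).
\]
\end{prop}

\begin{proof}
Let $r:=\|y_0\|\le\rho$, $D:=\|y_x(\cdot,0)\|_{L^2(0,T)}$ and $E:=h(y_0)+r^3$. Write $Py_0=z\varphi+\bar z\bar\varphi$ with $z\in\mathbb C$, and let
\[
w(t):=S(t)Py_0=ze^{-iqt}\varphi+\bar ze^{iqt}\bar\varphi.
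\]
The square $w^2$ contains only the time frequencies $0$ and $\pm2q$. Since $qT\in2\pi\Z$,
\begin{equation}\label{harmonics}
\int_0^Te^{iqt}w^2dt=0,\qquad\int_0^Te^{2iqt}w^2dt=Tz^2\varphi^2.
\end{equation}
As $g(0)=0$ and $g'(0)=0$, we have $\|Qy_0\|\le h(y_0)+Cr^2$. By \eqref{B}, \eqref{duhamel} and \eqref{energy}, it follows that $\|y(t)-w(t)\|\le h(y_0)+Cr^2$ on $[0,T]$. The norms of $Qy_0$, $y(t)$ and $w(t)$ are at most $r\le1$, so
\begin{equation}\label{error}
\|Qy_0\|^2\le CE,\qquad\|y(t)^2-w(t)^2\|_{L^1}\le CE\quad\text{for }t\in[0,T].
\end{equation}

First apply \eqref{mult} with $\tau=T$, $\theta=\varphi$ and $\mu=q$. Since $\varphi'(0)=0$, \eqref{harmonics} and \eqref{error} give $|\langle y(T)-y_0,\varphi\rangle|\le CE$. As $y$ is real, this means that $\|P(y(T)-y_0)\|\le CE$. Since $g$ is $1$-Lipschitz, \eqref{half} then shows that the whole solution almost returns to its initial value:
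\begin{equation}\label{return}
\|y(T)-y_0\|\le2\|P(y(T)-y_0)\|+h(y(T))+h(y_0)\le CE.
\end{equation}

Next apply \eqref{mult} with $\tau=T$, $\theta=\psi$ and $\mu=2q$. By \eqref{harmonics}, \eqref{error} and \eqref{return},
\[
\frac T2\,|z|^2\,|\langle\varphi^2,\psi'\rangle|\le C(D+E).
\]
By Lemma~\ref{key} and \eqref{error}, we conclude that
\[
r^2\le C|z|^2+\|Qy_0\|^2\le C\big(D+h(y_0)+r^3\big).
\]
For small $r$, the term $Cr^3$ is absorbed by the left-hand side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $g$ from Proposition~\ref{manifold} and $\delta$ from Proposition~\ref{obs}. Only \eqref{decay} remains to be proved. Let $V(u):=\|u\|^2+h(u)^2$, so that $\|u\|^2\le V(u)\le5\|u\|^2$. By \eqref{energy}, \eqref{half} and Proposition~\ref{obs},
\[
V(y_0)-V(y(T))\ge\|y_x(\cdot,0)\|_{L^2(0,T)}^2+\tfrac34h(y_0)^2\ge cV(y_0)^2.
\]
Since $\|y(t)\|$ is nonincreasing, the same holds for every translate $y(nT+\cdot)$. Thus $V_n:=V(y(nT))$ satisfies $V_{n+1}\le V_n-cV_n^2\le V_n/(1+cV_n)$. By induction, $V_n\le V_0/(1+cnV_0)$. For $nT\le t<(n+1)T$ we obtain
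\[
\|y(t)\|^2\le V_n\le\frac{5\|y_0\|^2}{1+cn\|y_0\|^2}\le\frac{C\|y_0\|^2}{1+t\|y_0\|^2},
\]
where the last step uses $\|y_0\|\le1$.
\end{proof}

\section{Conclusion and further questions}\label{sec4}

For $L=2\pi\sqrt{7/3}$, the nonlinear term turns the undamped oscillation into a second harmonic, which loses energy at $x=0$. Identity \eqref{mult} detects this loss without computing the harmonic. As a result, $\|u\|^2+h(u)^2$ is a strict Lyapunov function for the time-$T$ map near the origin.

The value of $L$ was used only to identify the undamped modes and to prove Lemma~\ref{key}. For longer critical intervals, the analogue of the series \eqref{series} below can have more negative terms, and we make no claim about its sum. It would be interesting to know whether this series can be used to verify the condition of \cite{N} for other lengths without a computer.

\appendix
\section{On the solution $\psi$ of \eqref{psi}}

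\begin{proof}[Proof of Lemma~\ref{key}]
Let $\Lambda:=2+3\Z$ and $p(k):=k^3-21k+40$. For $|k|\ge7$ we have $p(k)/k=k^2-21+40/k>0$. The other elements of $\Lambda$ are $-4,-1,2,5$, where $p$ takes the values $60,60,6,60$. Hence $p$ has no zero in $\Lambda$, and
\begin{equation}\label{series}
\sum_{k\in\Lambda}\frac{k}{p(k)}>\frac{-4-1+5}{60}+\frac26>0.
\end{equation}

Since $e_{2+3n}(x)=e_2(x)e^{2\pi inx/L}$, the functions $e_k/\sqrt L$, $k\in\Lambda$, form an orthonormal basis of $L^2(0,L;\mathbb C)$. They all take the same value at $L$. So \eqref{fourier}, with $\mu=2q$ and $\xi=k/\sqrt{21}$, provides constants $\alpha,\beta\in\mathbb C$ such that
\[
\langle\psi,e_k\rangle=\frac{\alpha+\beta k}{p(k)},\qquad k\in\Lambda.
\]
These coefficients are $O(k^{-2})$, so the expansion of the continuous function $\psi$ converges to it uniformly on $[0,L]$. At $x=0$ it reads
\[
0=L\psi(0)=\alpha\sum_{k\in\Lambda}\frac1{p(k)}+\beta\sum_{k\in\Lambda}\frac k{p(k)}.
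\]
If $\alpha$ were $0$, then \eqref{series} would give $\beta=0$, and so $\psi=0$. Therefore $\alpha\ne0$.

For $j,l\in J$, \eqref{arith} gives $j+l\in\Lambda$ and $p(j+l)=3jl(j+l)$. (This is the usual KdV resonance identity, which is also used in \cite{N}.) Integrating by parts, we find
\[
\langle\psi',\varphi^2\rangle
=\sum_{j,l\in J}a_ja_l\frac{i(j+l)}{\sqrt{21}}\langle\psi,e_{j+l}\rangle
=\frac{i}{3\sqrt{21}}\sum_{j,l\in J}a_ja_l\Big(\frac{\alpha}{jl}+\frac\beta j+\frac\beta l\Big)
=\frac{i\alpha}{3\sqrt{21}}\Big(\sum_{j\in J}\frac{a_j}{j}\Big)^2,
\]
because $\sum a_j=0$. Finally, $\sum a_j/j=-\frac15-3+\frac12\ne0$.
\end{proof}

\end{document}
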